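# Floquet Majorana Fermions without a Quasi-Energy Gap in Continuum Quantum Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Floquet Majorana fermions exist in a driven quantum wire with no lattice and no energy cutoff. For a spin-orbit-coupled wire with a square-wave chemical potential, the quasi-energy spectrum covers the whole circle. Nevertheless, for almost every choice of parameters, the number of normalizable end modes at quasi-energy $0$ or $\pi/T$ is finite, and a closed formula gives its parity. The modes have infinite lifetime. They survive smooth short-range impurities of any strength, including magnetic ones that leave only particle-hole symmetry.

---

Majorana fermions (MFs) at the ends of a superconducting wire [1,2] owe their stability to particle-hole symmetry and a bulk gap. Jiang *et al.* [3] proposed a cold atom version of such a wire and showed that periodic driving produces two flavors of Floquet MFs, at quasi-energies $0$ and $\pi/T$. For the driven wire they assumed a single tight-binding band and found the end modes numerically. The later constructions known to us also use a bounded band or finitely many drive harmonics [4–7]. The standard bulk-boundary correspondence requires a quasi-energy gap [8,9]. It has been extended to lattice models whose bands touch $0$ or $\pi/T$ at isolated momenta [10].

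Real atoms have unbounded kinetic energy, so a drive couples an end mode to arbitrarily fast particles. For continuum Floquet media, only approximate "effective gaps" have been established [11]. Hameedi, Sagiv and Weinstein found that the edge states of their continuum model decay by radiation, and asked whether true Floquet edge states exist in generic continuum models at all [12]. Bound states coupled to open channels are nongeneric [13], and known examples rely on tuning or on a symmetry sector that has its own gap [14].

In this Letter, we show that Floquet MFs are exact eigenstates of the continuum wire of Ref. [3], embedded in a gapless spectrum, and that they need no tuning. The drive opens an avoided crossing at every multiphoton resonance. These crossings shrink to zero, so no gap survives, but we show that all competing effects shrink faster. This gives a weighted Fredholm property, which replaces the gap and yields the full $\mathbb Z_2\times\mathbb Z_2$ parity rule.

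## Theoretical Model

The wire occupies $x>0$ and ends in a hard wall. We set $\hbar=2m=1$. In the basis $(a_\uparrow,a_\downarrow,a_\downarrow^\dagger,a_\uparrow^\dagger)$, the Bogoliubov–de Gennes Hamiltonian on $L^2(\mathbb R_+;\mathbb C^4)$ is

$$
\begin{aligned}
H(t)&=[h-\mu(t)]\tau_z+\Delta\sigma_z\tau_x,\\
h&=p^2+up\sigma_z+V+Z,\\
Z&=(B+b_x)\sigma_x+b_y\sigma_y+b_z\sigma_z\tau_z .
\end{aligned}\tag{1}
$$

The real functions $V(x)$ and $\mathbf b(x)$ describe impurities, and vanish in the *clean* wire. We assume that they are smooth with bounded derivatives. We also assume that they and their first derivatives are $O(w)$, where $w(x)=(1+x)^{-1-\eta}$ for some $\eta>0$. They need not be small.

The drive is the square wave of Ref. [3]: $\mu=\mu_1$ for $|t|<T/4$, and $\mu=\mu_2$ for the rest of the period. With $H_j$ the Hamiltonian at $\mu_j$, the evolution over one period is

$$
U=F_-^{-1}F_+,\qquad F_\pm=e^{\mp iH_2T/4}e^{\mp iH_1T/4}.
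$$

It commutes with the particle-hole operator $\mathcal C$, which is $\sigma_x\tau_x$ times complex conjugation. For $\epsilon\in\{0,\pi\}$, the space $\ker(U-e^{i\epsilon})$ therefore has a basis of $\mathcal C$-invariant vectors. Each is a Floquet MF of quasi-energy $\epsilon/T$, and we denote their number by $n_\epsilon$. The chiral symmetry $\tau_yH\tau_y=-H$ holds only if $b_z=0$.

## Topological and Trivial Phases

Let $U_p$ be the $4\times4$ evolution matrix of the infinite clean wire at momentum $p$. Put $\omega_j=\sqrt{\mu_j^2+\Delta^2}$ and

$$
\cos\vartheta=\cos\tfrac{\omega_1T}{2}\cos\tfrac{\omega_2T}{2}-\frac{\mu_1\mu_2+\Delta^2}{\omega_1\omega_2}\sin\tfrac{\omega_1T}{2}\sin\tfrac{\omega_2T}{2}.
$$

The continuum counterparts of the two charges of Ref. [3] are

$$
Q_0=\operatorname{sgn}(\cos BT-\cos\vartheta),\qquad Q_\pi=\operatorname{sgn}(\cos BT+\cos\vartheta).\tag{2}
$$

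Throughout we assume $u\neq0$, $\Delta\ne0$ and $(\mu_1-\mu_2)T\notin2\pi\mathbb Z$. In place of a gap we use the condition

$$
\det(U_p-e^{i\epsilon})\neq0\quad\text{for every real }p.\tag{3}
$$

**Theorem 1.** *The essential spectrum of $U$ is the whole unit circle. If (3) holds, then for all impurity fields as above, $n_\epsilon$ is finite and*

$$
(-1)^{n_\epsilon}=Q_\epsilon .
$$

**Theorem 2.** *Fix $u$, $B$, $T$ and $\mu_1-\mu_2$. For all but countably many $\Delta$, condition (3) holds for both values of $\epsilon$ and all but countably many $\mu_1+\mu_2$. In particular, it holds for almost every choice of parameters.*

Thus $Q_\epsilon=-1$ generically guarantees an exact, square-integrable Floquet MF. Both flavors occur when $\cos BT<-|\cos\vartheta|$. This open region includes points with $|B|<|\Delta|$, where $H_1$ and $H_2$ are both trivial.

## High-Energy Dynamics

Add a common constant $c_0$ to $h$ and the $\mu_j$, so that $h\ge1$. Put $r=h^{-1}$ and $\Sigma=\sigma_z\tau_y$. The matrix $\tau_z$ commutes with $h$ and anticommutes with $\Sigma$, and

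$$
H_j=\tau_z(h-\mu_j+i\Delta\Sigma),\qquad \Sigma h\Sigma=h-2Z,\qquad c\equiv[h,\Sigma]=2Z\Sigma .
$$

Let $\mathcal H_a$ be the space with norm $\|h^a\psi\|$. Then $\mathcal H_1$ is the Sobolev space $H^2\cap H^1_0$, so $Z$ and $c$ are bounded on $\mathcal H_a$ for $|a|\le1$.

Call an operator *regular* if it is bounded on $\mathcal H_a$ for $|a|\le2$. The identity $h\Sigma=\Sigma h+c$ shows that $\Sigma$ is regular. So is $e^{-iH_jt}$, since $H_j^2$ has domain $\mathcal H_2$.

Call $R$ *negligible* if $h^2Rh^{1/2}$ and $h^{1/2}Rh^2$ are bounded. By interpolation, $R$ then maps $\mathcal H_a$ to $\mathcal H_{a+5/2}$ for $-2\le a\le-\frac12$. We write $\simeq$ for equality up to a negligible operator, and use three facts.

(i) A negligible operator times a regular one is negligible. So is a product of regular operators containing three factors $r$, and so are $r^2Zr$, $rZr^2$ and their analogues with $c$. Since $[\Sigma,r]=rcr$, a product of $\Sigma$'s and two factors $r$ can be reordered freely modulo negligible terms.

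(ii) If $Y=Y^\dagger$ and both $Yh^{1/2}$ and $[h,Y]$ are bounded, then $rYr\simeq0$. Indeed, $hYh^{-1/2}=Yh^{1/2}+[h,Y]h^{-1/2}$.

(iii) The equation $\{h,X\}=Y$ has the unique bounded solution $X=\mathcal L(Y)=\int_0^\infty e^{-th}Ye^{-th}dt$. It satisfies

$$
\|h^\theta\mathcal L(Y)h^{1-\theta}\|\le C_\theta\|Y\|,\qquad 0<\theta<1 .\tag{4}
$$

This follows from Cauchy–Schwarz and the identity $\int_0^\infty t^{2\theta-1}\|h^\theta e^{-th}\psi\|^2dt=4^{-\theta}\Gamma(2\theta)\|\psi\|^2$.

All estimates below are uniform when the impurity fields are multiplied by $s\in[0,1]$. They also hold for the infinite clean wire, where the boundary and impurity terms are absent and every operator is a matrix function of $p$.

The first lemma says that a fast atom keeps its spin for all time.

**Lemma 1.** *Write $Y(t)=e^{iht}Ye^{-iht}$ and $J(t)=\int_0^tZ(t')dt'$. Then $[\Sigma(t)-\Sigma]h^{1/2}$ is bounded uniformly for all $t$, and $J(t)h^{1/2}$ is bounded uniformly for $|t|\le T$.*

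*Proof.* We begin with a positive-commutator estimate of the usual kind [15]. Let $\psi$ lie in the spectral subspace $E_0\le h\le E_1$, with $\|h^{1/4}\psi\|=1$, and evolve it with $e^{-iht}$. Put $g(x)=1+\int_0^xw$. Integration by parts gives

$$
\frac d{dt}\langle\tfrac12\{g,p\}\rangle=2\operatorname{Re}\langle h\psi,g\psi'+\tfrac12w\psi\rangle\ge|\psi'(0)|^2+\int w|\psi'|^2-C\int w|\psi|^2 .\tag{5}
$$

By interpolation, $\langle\{g,p\}\rangle=O(1)$, and likewise $\langle pM\rangle=O(1)$ for any constant matrix $M$.

Let $I$ be the supremum, over such $\psi$, of

$$
\int_{-t}^{t}dt'\Big[|\psi'(0)|^2+\int w\,(|\psi'|^2+|\psi|^2)\,dx\Big].
$$

It is finite because $h\le E_1$. Write $\int w|\psi|^2=\langle w\psi,h(r\psi)\rangle$ and integrate by parts once. The vector $r\psi$ lies in the same subspace and is smaller by at least a factor $E_0$. So the time integral of this term is at most $CI/E_0$, and (5) gives $I\le C+CI/E_0$. Fixing $E_0$ large, we obtain $I\le C$ uniformly in $t$ and $E_1$.

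Let $\doteq$ denote equality up to terms whose time integral is $O(1)$, uniformly in time. For a constant Hermitian matrix $M$,

$$
\frac{d}{dt}\langle pM\rangle=\psi'(0)^\dagger M\psi'(0)+2\operatorname{Re}\langle\mathcal V\psi,M\psi'\rangle+iu\langle p\psi,[\sigma_z,M]p\psi\rangle+iB\langle[\sigma_x,M]p\rangle ,
$$

where $\mathcal V$ is the impurity part of $h$. The left side and the first two terms on the right are $\doteq0$. Taking $M=\sigma_x\tau_y$ and $M=\sigma_y$ gives

$$
\langle p^2\sigma_y\tau_y\rangle\doteq0,\qquad u\langle p^2\sigma_x\rangle\doteq B\langle p\sigma_z\rangle .
$$

Also $0\doteq\frac d{dt}\langle\Sigma\rangle\doteq2B\langle\sigma_y\tau_y\rangle$. Therefore

$$
\frac d{dt}\langle\{h,\Sigma\}\rangle\doteq4B\langle(p^2+c_0)\sigma_y\tau_y\rangle\doteq0,
$$

$$
\langle\{h,Z\}\rangle\doteq\frac{2B^2}{u}\langle p\sigma_z\rangle+2Bc_0\langle\sigma_x\rangle+2B^2\|\psi\|^2 .
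$$

Let $\Pi$ project onto $h\ge E_0$, and let $X$ be either $\Sigma(t)-\Sigma$, or $J(t)$ with $|t|\le T$. Integrating in time shows that $h^{-1/4}\{h,\Pi X\Pi\}h^{-1/4}$ is uniformly bounded. By (4) with $\theta=\frac14$, so is $\Pi X\Pi h^{1/2}$. The blocks containing $1-\Pi$ are bounded because $\Sigma$ and $Z$ are bounded on $\mathcal H_{\pm1/2}$. ∎

Let $\Lambda_0$ be a weak limit point of $t^{-1}\int_0^t\Sigma(t')dt'$ as $t\to\infty$. It is Hermitian, commutes with $h$ and anticommutes with $\tau_z$. By Lemma 1, $(\Lambda_0-\Sigma)h^{1/2}$ is bounded, and hence so is $(\Lambda_0^2-1)h^{1/2}$.

Put $\Lambda=\operatorname{sgn}\Lambda_0$, with $\operatorname{sgn}0=1$. Since $|\Lambda-\Lambda_0|\le|1-\Lambda_0^2|$, fact (ii) gives

$$
r\Sigma r\simeq r^2\Lambda_0\simeq r^2\Lambda,\qquad \Lambda^2=1,\qquad[h,\Lambda]=0 .\tag{6}
$$

The operator $\Lambda$ pairs states of equal energy, as time reversal does in Anderson's theorem [16]. Now define

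$$
\begin{gathered}
e_j(h)=h-\mu_j+\tfrac12\Delta^2r+\tfrac12\mu_j\Delta^2r^2,\qquad \alpha=\tfrac T4(e_1+e_2),\\
\varphi=\tfrac T4(\mu_1-\mu_2),\qquad\lambda=\tfrac12\Delta(\mu_2-\mu_1),\qquad\lambda_\epsilon=\lambda\sin(\varphi+\tfrac\epsilon2).
\end{gathered}
$$

Our assumptions imply $\lambda_\epsilon\ne0$.

**Lemma 2.** *There are regular Hermitian operators $S_1,S_2$, anticommuting with $\tau_z$ and $\mathcal C$, such that*

$$
\mathcal D_0=\tfrac i2\tau_ze^{iS_2}(F_+-F_-)e^{-iS_1},\qquad\mathcal D_\pi=\tfrac12e^{iS_2}(F_++F_-)e^{-iS_1}
$$

*satisfy*

$$
\mathcal D_\epsilon\simeq D_\epsilon\equiv\sin(\alpha+\tfrac\epsilon2)+i\lambda_\epsilon r^2\Lambda .\tag{7}
$$

*Proof.* We use a Foldy–Wouthuysen rotation [17]. Dropping the index $j$, set

$$
S=\Delta\mathcal L(\Sigma)+\tfrac12\Delta\mu\,r\Sigma r+\kappa\,r\{\Sigma,r\}r,\qquad4\kappa=\Delta\mu^2-\tfrac13\Delta^3 .
$$

Taking the anticommutator with $h$ verifies that

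$$
\mathcal L(\Sigma)=\tfrac14\{\Sigma,r\}-\tfrac14\mathcal L(r[h,c]r).
$$

The first-order differential operator $[h,c]$ maps $\mathcal H_{5/8}\subset H^{5/4}$ to $H^{1/4}=\mathcal H_{1/8}$. By (4) with $\theta=\frac78$, the Hermitian operator $\mathcal L(r[h,c]r)$ is then negligible. Thus

$$
S\simeq\tfrac14\Delta\{\Sigma,r\}+\tfrac12\Delta\mu\Sigma r^2,\qquad Y\equiv\{h,S\}\simeq\Delta\Sigma+\tfrac12\Delta\mu\{\Sigma,r\}+4\kappa\Sigma r^2 .
$$

We have $e^{-iS}he^{-iS}=h-i\int_0^1e^{-iqS}Ye^{-iqS}dq$. By (i), terms with three factors $S$ are negligible, so

$$
\begin{aligned}
e^{-iS}(h-\mu+i\Delta\Sigma)e^{-iS}\simeq{}&h-\mu+\big[\Delta\{S,\Sigma\}-\tfrac12\{S,Y\}+2\mu S^2\big]\\
&+i\big[\Delta\Sigma-Y+2\mu S+\tfrac16\{S,\{S,Y\}\}-\tfrac\Delta2\{S,\{S,\Sigma\}\}\big].
\end{aligned}
$$

The second bracket is $\simeq(\Delta\mu^2-4\kappa-\frac13\Delta^3)\Sigma r^2=0$. The first is $\simeq\frac14\Delta^2(r+\Sigma r\Sigma)+\frac12\mu\Delta^2r^2$. Since $\Sigma r\Sigma=(h-2Z)^{-1}\simeq r+2rZr$, we find

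$$
e^{iS_j}H_je^{-iS_j}\simeq\tau_z\big[e_j(h)+\tfrac12\Delta^2rZr\big].
$$

The term $rZr$ is as large as the avoided crossings, but it averages out. Apply Duhamel's formula twice for $|t|\le T$. The second-order remainder contains two factors $rZr$, each mapping $\mathcal H_a$ to $\mathcal H_{a+2}$ for $-2\le a\le0$, so it is negligible. In the first-order term, (i) lets us replace $e_j(h)$ by $h-\mu_j$. On $\tau_z=\pm1$, this term becomes a regular operator times $rJ(\pm t)r$. That is negligible by Lemma 1 and (ii), because $[h,J(t)]=-i[Z(t)-Z]$ is bounded. Hence

$$
e^{iS_j}e^{-iH_jt}e^{-iS_j}\simeq e^{-i\tau_ze_j(h)t}.
$$

By (6), $e^{iS_2}e^{-iS_1}\simeq1+i(S_2-S_1)\simeq1+i\lambda r^2\Lambda_0$. Also $\frac T4(e_2-e_1)=\varphi+O(r^2)$. Multiplying the three factors gives

$$
e^{iS_2}F_\pm e^{-iS_1}\simeq e^{\mp i\alpha\tau_z}+i\lambda r^2\Lambda_0\,e^{\pm i\varphi\tau_z}.\tag{8}
$$

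Adding and subtracting these relations, and using (6), yields (7). ∎

## Floquet MFs

We now prove Theorem 1. We drop the index $\epsilon$ on $\mathcal D$ and $D$. By construction,

$$
U-e^{i\epsilon}=X_1\mathcal DX_2,\qquad X_2=e^{iS_1},
$$

where $X_1$, $X_2$ and their inverses are regular.

*(1) There is no gap.* Equation (8) and the boundedness of $S_jh$ show that $(U-e^{-2i\alpha\tau_z})h$ is bounded. On each eigenspace of $\tau_z$, the essential spectrum of $h$ is a half-line. The function $\alpha$ tends continuously to infinity. Approximate eigenvectors of $h$ with diverging energies therefore place every point of the circle in the essential spectrum of $U$.

*(2) The weighted operator is Fredholm.* The operator $D$ is normal, and

$$
|D|=\big[\sin^2(\alpha+\tfrac\epsilon2)+\lambda_\epsilon^2r^4\big]^{1/2}\ge|\lambda_\epsilon|r^2
$$

is a continuous function of $h$. Thus $D^{-1}$ loses two powers of $h$, whereas $R=\mathcal D-D$ gains $\frac52$. Iterating $\psi=D^{-1}(\mathcal D\psi-R\psi)$ gains half a power each time, so

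$$
\psi\in\mathcal H_{-2}\ \text{ and }\ \mathcal D\psi\in\mathcal H_2\quad\Longrightarrow\quad\psi\in L^2 .\tag{9}
$$

The same holds for $\mathcal D^\dagger$. This is the step that makes the modes normalizable.

Let $\Theta=D/|D|$, which is unitary. Define the bounded operator

$$
N=h^{7/4}\mathcal D|D|^{-1}h^{-7/4}=\Theta+h^{-1/4}Kh^{-1/4},\tag{10}
$$

where $K=(h^2Rh^{1/2})(r^2|D|^{-1})$ is bounded. By (9), $\ker N$ and $\ker N^\dagger$ are isomorphic to the $L^2$ kernels of $\mathcal D$ and $\mathcal D^\dagger$.

Choose a large $E$ with $\sin(\alpha(E)+\frac\epsilon2)=1$. Let $\chi=\chi(h)$ decrease continuously from $1$ to $0$ on $[E,E+1/E]$. In this window $\Theta=1+O(E^{-2})$. Let $\Theta_E$ equal $1$ for $h<E$ and $\Theta$ for $h\ge E$. Then (10) gives

$$
\|N\Theta_E^{-1}-N_E\|\le CE^{-1/4},\qquad N_E\equiv\chi N\chi+1-\chi^2 .\tag{11}
$$

We use the following form of Wiener–Hopf theory [18]. Let $\mathcal A$ be the $C^*$-algebra of operators $1_{x>0}\,a(p)\,1_{x>0}+\text{compact}$, where the *symbol* $a$ is a continuous matrix function vanishing at infinity. The symbol map identifies $\mathcal A$ modulo compact operators isometrically with the algebra of such functions. An element of $1+\mathcal A$ is Fredholm exactly when its symbol is everywhere invertible. Its index is then, up to sign, the winding number of the determinant of the symbol.

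The resolvents of $h$ and $H_j$ lie in $\mathcal A$, with the bulk resolvents as symbols, because the wall and the impurities contribute compact terms. Hence $S_j\in\mathcal A$. The operators $r$ and $(1+H_j^2)^{-1}$ are injective and have invertible symbols, so they generate approximate identities of $\mathcal A$. Bounded continuous functions of $h$ and $H_j$ therefore multiply $\mathcal A$ into itself. It follows that $N_E\in1+\mathcal A$, and that its symbol $\hat N_E(p)$ is given by the same formula in the infinite clean wire.

The bulk matrix $\hat N(p)$ is continuous, and it is invertible for every $p$ by (3). By the bulk version of (10), it is unitary up to $O(1/|p|)$. So $\hat N(p)^{-1}$ is uniformly bounded. By the bulk version of (11), $\hat N_E(p)^{-1}$ is bounded uniformly in $p$ and in large $E$. Thus $N_E$ is invertible modulo compact operators, with a bound independent of $E$. For large $E$, (11) now shows that $N$ is Fredholm, with the same index as $N_E$. In particular, $n_\epsilon$ is finite.

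*(3) The clean wire.* Here $F_-=\tau_yF_+\tau_y$, and $h$, $S_j$, $\Lambda$ and $\mathcal D$ commute with $\tau_y$. We use the half-period decomposition of Refs. [8,9]. Write $F_{\rho\rho'}$ for the blocks of $F_+$ between eigenspaces of $\tau_y$. Up to unitary factors, the two blocks $\mathcal D^+,\mathcal D^-$ of $\mathcal D$ are $F_{-+},F_{+-}$ for $\epsilon=0$, and $F_{++},F_{--}$ for $\epsilon=\pi$.

The unitary $F_+$ maps $\ker F_{+-}$ onto $\ker F_{-+}^\dagger$, and $\ker F_{--}$ onto $\ker F_{++}^\dagger$. Step (2) applies to each block, so

$$
n_\epsilon=\dim\ker\mathcal D^++\dim\ker(\mathcal D^+)^\dagger\equiv\operatorname{ind}N_E^+\pmod 2 .
$$

The operator $\mathcal C$ commutes with $\tau_y$ and $N_E$, and it reverses $p$. Hence $\det\hat N_E^+(-p)=\overline{\det\hat N_E^+(p)}$. This determinant equals $1$ for large $|p|$. Its winding number is therefore even exactly when $\det\hat N_E^+(0)>0$.

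At $p=0$ we have $\chi=1$, and the weights in (10) have positive determinants. The rotations $e^{\pm iS_j}$ have determinant $1$, since they are connected to the identity through unitaries commuting with $\mathcal C$. So we need only the sign of $d_\epsilon(0)$, where $d_0(p)$ and $d_\pi(p)$ are the determinants of the $\tau_y=+1$ blocks of

$$
G_0=\tfrac i2\tau_z(F_+-F_-),\qquad G_\pi=\tfrac12(F_++F_-)
$$

at momentum $p$.

At $p=0$ and $B=0$, these blocks are $\operatorname{diag}(\zeta_0,\bar\zeta_0)$ and $\operatorname{diag}(\zeta_\pi,\bar\zeta_\pi)$ in the $\sigma_z$ basis. Unitarity gives $|\zeta_\pi|^2+|\zeta_0|^2=1$. Taking half the trace of the $2\times2$ evolution matrix in one spin sector gives $|\zeta_\pi|^2-|\zeta_0|^2=\cos\vartheta$.

The Zeeman term $B\sigma_x\tau_z$ commutes with both $H_j$ at $p=0$. With $\beta=BT/2$, turning it on replaces

$$
G_0\to G_0\cos\beta+\sigma_xG_\pi\sin\beta,\qquad G_\pi\to G_\pi\cos\beta-\sigma_xG_0\sin\beta .
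$$

Consequently,

$$
\begin{aligned}
d_0(0)&=|\zeta_0|^2\cos^2\beta-|\zeta_\pi|^2\sin^2\beta=\tfrac12(\cos BT-\cos\vartheta),\\
d_\pi(0)&=|\zeta_\pi|^2\cos^2\beta-|\zeta_0|^2\sin^2\beta=\tfrac12(\cos BT+\cos\vartheta).
\end{aligned}
$$

This proves $(-1)^{n_\epsilon}=Q_\epsilon$ for the clean wire.

*(4) Impurities.* Multiply the impurity fields by $s\in[0,1]$. We show that $n_\epsilon \bmod 2$ is locally constant in $s$, using only $\mathcal C$. The reduction to a finite matrix is related to the Schur function method of Ref. [19].

Fix $s_0$ and let $n=n_\epsilon(s_0)$. Choose orthonormal, $\mathcal C$-invariant vectors $v_1,\dots,v_n\in\mathcal H_2$ close to a $\mathcal C$-invariant orthonormal basis of $\ker(U-e^{i\epsilon})$ at $s_0$. Given $z\in\mathbb C^n$, consider the equations

$$
(U-e^{i\epsilon})\psi=\sum_ky_kv_k,\qquad\langle v_k,\psi\rangle=z_k,\tag{12}
$$

for $\psi\in L^2$ and $y\in\mathbb C^n$. Substitute $\psi=X_2^{-1}|D|^{-1}h^{-7/4}\Theta_E^{-1}\phi$. By (7) and (9), Eq. (12) is equivalent to the following system for $\phi\in L^2$:

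$$
N\Theta_E^{-1}\phi-\sum_ky_kf_k=0,\qquad\langle g_k,\phi\rangle=z_k .\tag{13}
$$

Here $f_k=h^{7/4}X_1^{-1}v_k$ and $g_k=\Theta_E|D|^{-1}h^{-7/4}X_2v_k$.

Since $U$ is unitary, $U-e^{i\epsilon}$ and its adjoint have the same kernel. At $s_0$, the $v_k$ pair nondegenerately with this kernel. By Step (2), the block operator in (13) is then invertible at $s_0$, and its solutions have $y=0$. The norm of its inverse is independent of $E$, because $\Theta_E$ is unitary.

For fixed $E$, the operator $N_E$ is norm continuous in $s$. The vectors $f_k$ and $g_k$ are uniformly bounded in $\mathcal H_{1/4}$, so their components with $h>E/2$ are $O(E^{-1/4})$. Multiplied by $\chi(2h)$, they are continuous in $s$. By (11), the block operator therefore changes by at most $CE^{-1/4}+o(1)$ as $s\to s_0$.

Choose $E$ large and then $s$ close to $s_0$. Equation (12) then has a unique solution, with $y=L_sz$ for a small matrix $L_s$. Uniqueness and $\mathcal C$ symmetry make $L_s$ real, and $\ker L_s\cong\ker(U-e^{i\epsilon})$.

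The identity $\|U\psi\|=\|\psi\|$ gives $|z+e^{i\epsilon}L_sz|=|z|$. So $1+e^{i\epsilon}L_s$ is an orthogonal matrix close to the identity, and lies in $SO(n)$. The fixed space of such a matrix has even codimension. Hence $n_\epsilon(s)\equiv n\pmod2$, which completes the proof of Theorem 1. ∎

## Generic Parameters

We now prove Theorem 2. Write $\mu_{1,2}=\bar\mu\pm\delta$ with $\delta$ fixed. The kernel count in Step (3), applied at fixed $p$, shows that (3) is equivalent to $d_\epsilon(p)\ne0$ for all real $p$. We regard $d_\epsilon$ as an entire function of $\bar\mu$.

At $\Delta=0$,

$$
d_\epsilon=\prod_\pm\sin\!\big(\tfrac12\xi_\pm T+\tfrac\epsilon2\big),\qquad\xi_\pm=p^2\pm\omega-\bar\mu,\qquad\omega=\sqrt{u^2p^2+B^2}.
$$

If $p\ne0$ and $\omega T\notin\pi\mathbb Z$, all zeros in $\bar\mu$ are real and simple. In the eigenbasis of $up\sigma_z+B\sigma_x$, the diagonal entries of $\sigma_z$ are $\pm up/\omega$. To first order in $\Delta$, the corresponding factor of $d_\epsilon$ therefore changes by

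$$
\pm\,i\Delta\frac{up}{\omega}\int_0^{T/2}\cos\!\big(\gamma(t)+\tfrac\epsilon2\big)dt,\qquad\gamma(t)=\Big(\int_t^{T/2}-\int_0^t\Big)\big[p^2\pm\omega-\mu(t')\big]dt' .
$$

The function $\gamma$ is piecewise linear. It takes the values $\xi_\pm T/2$, $\varphi$ and $-\xi_\pm T/2$ at $t=0$, $T/4$ and $T/2$. At a zero of the factor, the change equals

$$
\pm\,i\,\frac{up}{\omega}\,\frac{\lambda_\epsilon}{\xi_\pm^2-\delta^2}.\tag{14}
$$

The denominator cannot vanish there, since $\lambda_\epsilon\neq0$. Expression (14) is imaginary and nonzero, so every zero leaves the real axis for small $\Delta\neq0$.

Next consider large complex $\bar\mu$. A similarity transformation of the form $1+O(1/|\bar\mu|)$ removes the pairing from $H_j$ up to $O(1/|\bar\mu|)$. Duhamel's formula then gives

$$
d_\epsilon=d_\epsilon|_{\Delta=0}+O\big(e^{T|\operatorname{Im}\bar\mu|}/|\bar\mu|\big),
$$

locally uniformly in real $p$ and $\Delta$.

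Fix $p_0$ and $\Delta_*>0$. Choose a large circle centered at the origin of the $\bar\mu$ plane, staying a fixed distance from the unperturbed zeros at $p_0$. By Rouché's theorem, the number of zeros inside is constant for $p$ in an interval around $p_0$ and $|\Delta|<\Delta_*$. These zeros are the roots of a monic polynomial $P$. Its coefficients are given by contour integrals and are real-analytic in $(p,\Delta)$.

Let $\mathcal R(p,\Delta)$ be the resultant of $P$ and the polynomial with conjugated coefficients. It vanishes whenever $P$ has a real root. It is not identically zero. Indeed, for generic $p$ and small $\Delta\ne0$, the roots lie near distinct real points and are nonreal by (14), so none is the conjugate of a root.

By analyticity, $\mathcal R(\cdot,\Delta)$ vanishes identically for at most countably many $\Delta$. For every other $\Delta$, it vanishes at no more than countably many $p$. Each such $p$ excludes finitely many $\bar\mu$. Countably many choices of interval, circle and $\Delta_*$ cover all parameters, which proves the first statement. The excluded set is the projection of a closed set and is therefore measurable, so Fubini's theorem gives the second. ∎

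## Probing MFs

Suppose $Q_\epsilon=-1$, and let $\psi$ be a normalized $\mathcal C$-invariant mode. Let $f$ be its normalized restriction to $0<x<\ell$, and let $\hat\gamma_f$ be the associated local Majorana operator, with $\hat\gamma_f^2=1$. The correlation $\frac12\langle\{\hat\gamma_f(kT),\hat\gamma_f\}\rangle$ equals $\langle f,U^kf\rangle$ in every many-body state. Since $U\psi=e^{i\epsilon}\psi$,

$$
\big|\tfrac12\langle\{\hat\gamma_f(kT),\hat\gamma_f\}\rangle-e^{ik\epsilon}\big|\le2\|f-\psi\|\qquad\text{for every integer }k .
$$

The right side tends to zero as $\ell$ grows. The local signal therefore never decays, and for $\epsilon=\pi$ it has period $2T$. The local spectral function, probed by the RF scheme of Ref. [3], contains lines of zero intrinsic width.

## Parameters and Imperfections

(1) The bulk version of (10) shows that condition (3) holds automatically at large $|p|$. For given parameters, it needs checking only on a bounded interval.

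(2) By (7), the avoided crossing at energy $k\Omega$, with $\Omega=2\pi/T$, has half-width about $2|\lambda_\epsilon|/[T(k\Omega)^2]$. No channel propagates exactly at the Majorana quasi-energy, which explains why the obstruction of Ref. [13] does not apply. The evanescent length of the $k$th channel grows as $k^{5/2}$, so we do not expect exponential localization. We have proved square integrability, but not a decay rate or a bound on the splitting in a finite wire.

(3) The theorems concern the mean-field Hamiltonian (1) with a square-wave drive. The jumps of $\mu(t)$ supply the lower bound on $|D|$, so smooth drives need a separate analysis. Interactions, condensate fluctuations and infinitely extended disorder are not treated.

In conclusion, both flavors of Floquet MFs survive the removal of the lattice and of every energy cutoff, although the quasi-energy gap does not. Their parities follow from Eq. (2) for almost all parameters, and short-range impurities cannot change them. To our knowledge, this is the first proof of exact Floquet MFs for a wire with unbounded kinetic energy. It answers the existence question of Ref. [12] affirmatively for this family of continuum models.

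## References

[1] A. Yu. Kitaev, Phys. Usp. **44**, 131 (2001).

[2] R. M. Lutchyn, J. D. Sau, and S. Das Sarma, Phys. Rev. Lett. **105**, 077001 (2010); Y. Oreg, G. Refael, and F. von Oppen, *ibid.* **105**, 177002 (2010).

[3] L. Jiang, T. Kitagawa, J. Alicea, A. R. Akhmerov, D. Pekker, G. Refael, J. I. Cirac, E. Demler, M. D. Lukin, and P. Zoller, Phys. Rev. Lett. **106**, 220402 (2011); arXiv:1102.5367.

[4] A. A. Reynoso and D. Frustaglia, Phys. Rev. B **87**, 115420 (2013).

[5] M. Thakurathi, A. A. Patel, D. Sen, and A. Dutta, Phys. Rev. B **88**, 155133 (2013).

[6] M. Thakurathi, D. Loss, and J. Klinovaja, Phys. Rev. B **95**, 155407 (2017).

[7] D. Mondal, A. K. Ghosh, A. Saha, and T. Nag, arXiv:2611.13804.

[8] J. K. Asbóth, B. Tarasinski, and P. Delplace, Phys. Rev. B **90**, 125143 (2014).

[9] C. Cedzich, T. Geib, A. H. Werner, and R. F. Werner, arXiv:2006.04634.

[10] G. Cardoso, H.-C. Yeh, L. Korneev, A. G. Abanov, and A. Mitra, arXiv:2411.02526.

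[11] A. Sagiv and M. I. Weinstein, arXiv:2105.00958.

[12] S. N. Hameedi, A. Sagiv, and M. I. Weinstein, arXiv:2201.11219.

[13] R. Zhang, X.-Y. Ouyang, X.-D. Dai, and X. Dai, arXiv:2604.23420.

[14] S. Longhi and G. Della Valle, arXiv:1310.5010; X. Z. Zhang, X.-F. Zhang, and W.-M. Liu, arXiv:2610.24956.

[15] T. Kato, Math. Ann. **162**, 258 (1966); R. Lavine, J. Funct. Anal. **12**, 30 (1973).

[16] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[17] L. L. Foldy and S. A. Wouthuysen, Phys. Rev. **78**, 29 (1950).

[18] I. C. Gohberg and M. G. Krein, Uspekhi Mat. Nauk **13**(2), 3 (1958); A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[19] C. Cedzich *et al.*, "Quantum walks: Schur functions meet symmetry protected topological phases," Commun. Math. Phys. **389**, 31 (2022).
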